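\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{The}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\title[$SL_2(\F_q)$-Invariants of the Binary Cubic]
{Minimal Generators for the Invariants of the Third Symmetric Power Representation of $SL_2(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime power $q$, including the powers of $2$ and $3$, we construct a minimal generating set for the $SL_2(\F_q)$-invariants of the binary cubic and determine the Noether number. The proof passes to components of highest weight. This reduces the problem to invariants of the symmetric group on three letters and to Pad\'e approximation of a cube root.
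\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $p$ containing $\F_q$, and let $V$ be the space of binary cubics
$$a_0X^3+a_1X^2Y+a_2XY^2+a_3Y^3=a_0(X+r_1Y)(X+r_2Y)(X+r_3Y).$$
We omit the customary binomial coefficients, so that $V$ is the third symmetric power in every characteristic. A form of degree $d$ in $\F[V]=\F[a_0,a_1,a_2,a_3]$ is the same thing as a product $a_0^d\phi$, where $\phi$ is a symmetric polynomial of degree at most $d$ in each $r_k$. The group $G:=SL_2(\F_q)$ acts on $V$ by substitution, and we write the action on $\F[V]$ on the right. For instance, the substitution $\sigma_t\colon X\mapsto X+tY$ fixes $a_0$ and sends $r_k$ to $r_k+t$, while $\eta\colon(X,Y)\mapsto(Y,-X)$ sends $a_i$ to $\pm a_{3-i}$.

Our aim is to find a minimal generating set for $\F[V]^G$. The problem goes back to Dickson \cite[Lecture III]{Dickson}. When $q=p>3$, Hobson and Shank \cite{HS3} found a generating set, using Shank's work on the Sylow $p$-subgroup \cite{Shank} and a Hilbert series computed by Hughes and Kemper \cite{HK}. They checked minimality by computer for $p=5$ and $p=7$. For larger $p$ they obtained an upper bound for the Noether number, the largest degree in a minimal homogeneous generating set. Both \cite{Shank} and \cite{HK} require a Sylow subgroup of order $p$. The binary quadratic has been treated for all odd $q$ in \cite{HS2}, but we know of no corresponding result for the cubic.

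We treat all $q$, and use no Hilbert series for $\F[V]^G$. In place of lead monomials we use components of highest weight, which are invariant under a Frobenius kernel of the additive group. Filtrations relating finite Chevalley groups to Frobenius kernels are familiar in cohomology; see Lin and Nakano \cite{LN}. The subduction argument is the one used for SAGBI bases \cite{RS}. A general reference for invariants of finite groups is Benson \cite{Benson}.

Grade $\F[V]$ by the integer-valued \emph{weight} $\wt(a_i)=2i-3$, so that $\wt(r_k)=2$. Let $P:=\{\sigma_t\mid t\in\F_q\}$ and let $B$ be the Borel subgroup containing $P$. A $P$-invariant is $B$-invariant exactly when all its weights are divisible by $q-1$. For such a polynomial $F$, the relative transfer
$$\tr_B^G(F)=F+\sum_{t\in\F_q}F\eta\sigma_t$$
is $G$-invariant. Put $\kappa:=1$ if $q\equiv1\pmod 3$ and $\kappa:=3$ otherwise, and define
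$$c:=\frac{\kappa(q-1)}3,\qquad N:=\prod_{t\in\F_q}a_3\sigma_t=a_0^q\prod_{k=1}^3(r_k^q-r_k),\qquad \delta:=\tr_B^G(N^c).$$
Let $D$ be the discriminant $a_0^4\prod_{j<k}(r_j-r_k)^2$ if $p$ is odd, and its square root $a_0a_3+a_1a_2$ if $p=2$.

Theorem~\ref{main} shows that, for $q\ge5$, the ring $\F[V]^G$ is minimally generated by $D$, $\delta$ and an explicit list of invariants $\tr_B^G(N^jH)$. The use of invariants of this shape is taken from \cite{HS3}. The list depends on expansions in base $p$, and is not obtained by replacing $p$ with $q$ in \cite{HS3}. The three smallest fields are dealt with in Corollary~\ref{small}. For $q\ge9$ the Noether number is exactly $qc+4$ if $p>3$, and exactly $qc+2$ if $p\le3$. It also follows that the generating set of Hobson and Shank is minimal for every $p>3$.

\section{Preliminaries, top components and initial forms}

Write $\tp(F)$ for the component of highest weight of a non-zero polynomial $F$. Let $t$ be an indeterminate. For $n\ge0$, let $\cT_n$ be the space of polynomials $F$ of pure weight $n(q-1)$ for which $F\sigma_t$ is a polynomial in $t^q$ of degree at most $n$. We call $n$ the \emph{level}. Then $\cT:=\bigoplus_n\cT_n$ is a graded subalgebra of $\F[V]$. We have $D\in\cT_0$ and $\cT\cap D\F[V]=D\cT$.

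\begin{Lem}\label{top}
If $0\ne F\in\F[V]^G$, then $\tp(F)\in\cT$.
\end{Lem}

\begin{proof}
Let $n(q-1)$ be the weight of $\tp(F)$. Since $F\eta=F$, all weights of $F$ lie in $[-n(q-1),n(q-1)]$. Give $t$ weight $2$, so that $\sigma_t$ preserves weights. Since $F$ is $P$-invariant,
$$F\sigma_t=\sum_k F_k\,(t^q-t)^k\qquad\text{with }F_k\in\F[V].$$
The highest components of the non-zero summands involve distinct powers $t^{qk}$, and their lowest components involve distinct powers $t^k$. So there is no cancellation at either extreme, and the weights of every summand lie in the same interval. The weights of the $k$th summand span a range of length at least $2k(q-1)$, which gives $k\le n$. Finally, $\tp(F)\sigma_t=\tp(F\sigma_t)$ is a sum of terms $\tp(F_k)t^{qk}$.
\end{proof}

\begin{Lem}\label{transfer}
Let $F$ be a $P$-invariant of highest weight $n(q-1)$ whose weights all have the form $(n-2s)(q-1)$ with $0\le s\le n$. Then $\tp(\tr_B^GF)=\tp(F)$, and all weights of $\tr_B^GF$ are congruent to $n(q-1)$ modulo $2(q-1)$.
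\end{Lem}

\begin{proof}
The weights of $F\eta$ have the same form. The sum $\sum_{t\in\F_q}t^k$ vanishes unless $k$ is a positive multiple of $q-1$. Hence the operator $\sum_t\sigma_t$ lowers weights by positive multiples of $2(q-1)$.
\end{proof}

We describe $\cT$ using the ring $S:=\F[x,y,x',y']$, bigraded by the degrees in $x,y$ and in $x',y'$. Put $y_1=y$, $y_2=x$, $y_3=-x-y$, and define $y_k'$ likewise. A permutation $\pi\in\mathfrak S_3$ acts by
$$y_k\mapsto\sgn(\pi)y_{\pi(k)},\qquad y'_k\mapsto\sgn(\pi)y'_{\pi(k)}.$$
Thus $\iota:=(2\,3)$ sends $x$ to $x+y$ and $y$ to $-y$. Let $\Sigma$ be the kernel of $\sgn\colon\mathfrak S_3\to\F^*$. It has order $3$ if $p$ is odd and order $6$ if $p=2$. The polynomials
$$f:=xy(x+y),\qquad\theta:=x'y'(x'+y'),\qquad\Phi:=y^qx'-x^qy'$$
transform by $\sgn$. A $\Sigma$-invariant divisible by $y$ is divisible by $f$, and one divisible by $y'$ is divisible by $\theta$.

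Assign to $x,y,x',y'$ the \emph{orders} $0,1,0,q$. Let $\nu(g)$ be the least order of a term of $g$, and let the \emph{initial form} $\ini(g)$ be the sum of the terms of that order. Then
\begin{equation}\label{parity}
\ini(g\iota)=(-1)^{\nu(g)}\ini(g).
\end{equation}
Let $\cI$ be the algebra spanned by the initial forms of the $\Sigma$-invariants. Let $\cA\subset\cI$ be the sum of its components of bidegree $(n,n)$.

For $e\in\mathbb Z$, let $S^{(e)}$ be the space of $g\in S$ which transform by $\sgn^e$ and satisfy $\nu(g)\ge e$. For $g\in S^{(e)}$ of bidegree $(n,m)$, define
$$\rho_e(g):=a_0^{\,n+qm-2e}\,g/f^e,$$
evaluated at
$$y_1=r_2-r_3,\quad y_2=r_3-r_1,\quad y_3=r_1-r_2,\quad y_k'=(r_ky_k)^q.$$
This substitution is $\mathfrak S_3$-equivariant. It makes $g$ divisible by $y_1^e$, and so by $f^e$. Hence $g/f^e$ becomes a symmetric polynomial of degree at most $n+qm-2e$ in each $r_k$. Therefore $\rho_e(g)$ lies in $\F[V]$; it has degree $n+qm-2e$ and weight $qm-n$. For example,
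$$\rho_1(f)=a_0,\qquad\rho_q(\theta)=a_3^q,\qquad\rho_q(\Phi)=1.$$
Also $D=\rho_{-2}(1)$ for odd $p$, and $D=\rho_{-1}(1)$ for $p=2$.

\begin{The}\label{model}
The homogeneous elements of $\cT_n$ are the polynomials $\rho_e(g)$ with $g\in S^{(e)}$ of bidegree $(n,n)$. Sending $\rho_e(g)$ to the part of $g$ of order $e$ induces an isomorphism $\cT/D\cT\cong\cA$.
\end{The}

\begin{proof}
Since $\sigma_t$ fixes $y_k$ and sends $y_k'$ to $y_k'+t^qy_k^q$, each such $\rho_e(g)$ lies in $\cT_n$.

Conversely, let $0\ne F=a_0^d\phi\in\cT_n$. Take new variables with $z_1+z_2+z_3=0$, and set
$$\psi:=f^d\,\phi(z_1/y_1,z_2/y_2,z_3/y_3),\qquad u:=yz_2-xz_1.$$
Then $\psi$ is a bihomogeneous polynomial of total degree $3d$. It lies in $(y,z_1)^d$ and transforms by $\sgn^d$, while $u$ transforms by $\sgn$. Write $\psi=u^b\psi_0$ with $u\nmid\psi_0$. Eliminating $z_1$ gives
$$\psi_0=\sum_{k=0}^{K}C_k\,z_2^k\,u^{K-k},\qquad C_k\in\F[x^{\pm1},y],\quad C_K\ne0.$$
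The translation $z_k\mapsto z_k+ty_k$ fixes $u$, and it turns $\psi_0$ into a polynomial in $t^q$ of degree at most $n$. Setting $z_2=0$ after translating shows that $C_k=0$ unless $q\mid k$, and that $K=qm$ with $m\le n$. Hence $\psi_0=g(x,y,z_2^q,z_1^q)$, where $g\in S^{(d-b)}$ has second degree $m$.

The substitution $z_k=r_ky_k$, with $y_k$ as above, sends $u$ to $f$. Thus $F=\rho_{d-b}(g)$. Since $\rho_q(\Phi)=1$, we may replace $g$ by $\Phi^{n-m}g$. Comparing weights shows that the bidegree is then $(n,n)$.

The degree and level of $F$ determine $e$. They and $F$ also determine $g$, because $y/x$ and $y'/x'$ remain algebraically independent after the substitution. So we have an algebra map $\cT\to\cA$. It is clearly onto if $p=2$. If $p$ is odd, a $\Sigma$-invariant is the sum of two eigenvectors of $\iota$. Their orders have opposite parity by \eqref{parity}, so again the map is onto. If $\nu(g)>e$, then $\rho_e(g)$ equals $D\rho_{e+2}(g)$ for odd $p$, by \eqref{parity}, and equals $D\rho_{e+1}(g)$ for $p=2$. So the kernel is $D\cT$.
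\end{proof}

For $h\in\F[x,y]$, let $h_1=h,h_2,h_3$ be its successive images under $y_k\mapsto y_{k+1}$. Put $U_2:=\F[x,y]$ for odd $p$ and $U_2:=\F[x^2+xy,y]$ for $p=2$. Define
$$U_1:=\{h\in U_2\mid h_1+h_2+h_3=0\},\qquad U_0:=\F[x,y]^\Sigma.$$
For $m\le 2$, the $\Sigma$-invariants of second degree $m$ are the polynomials $\Gamma_m(h)$ with $h\in U_m$, where
\begin{gather*}
\Gamma_0(h):=h,\qquad\Gamma_1(h):=h_1y_2'-h_2y_1',\\
\Gamma_2(h):=-(h_1y_2'y_3'+h_2y_3'y_1'+h_3y_1'y_2').
\end{gather*}
This follows by comparing coefficients in the displayed bases. We have $\Gamma_m(h)\equiv hx'^m$ modulo $y'$. If $h\iota=\pm h$, then $\Gamma_m(h)\iota=\pm\Gamma_m(h)$.

Let $M_m$ be the set of pairs $(i,e)$ such that $x^iy^e$ is the initial form of a homogeneous element of $U_m$. Thus $M_2=\bbN^2$ for odd $p$, and $M_2=2\bbN\times\bbN$ for $p=2$. Dividing by powers of $f$ gives
$$M_0=\{(i,e)\mid i-2e\in\Lambda\},\qquad
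\Lambda=\begin{cases}\bbN\setminus\{1\}&\text{if }p>3,\\ \bbN&\text{if }p=3,\\ 2\bbN&\text{if }p=2.\end{cases}$$
Here we use that $U_0$ contains $x^2+xy+y^2$ and $\prod_{j<k}(y_j-y_k)$, and that it contains a non-zero linear form, namely $x-y$, only when $p=3$.

To describe $M_1$, put $O_n:=\{e\mid(n-e,e)\in M_1\}$, which is empty for $n<0$. The letter $Q$ always denotes a power of $p$, possibly $1$. Let $\|\gamma\|_Q$ be the least absolute value of an integer congruent to $\gamma$ modulo $Q$. For $p>3$ and $b\in\{1,2\}$, define
$$\cN_b:=\{k\in\bbN\mid \|k\|_Q\le\|b/3\|_Q\text{ for all }Q\}.$$
For $Q>1$, the bound $\|b/3\|_Q$ is whichever of $(Q\pm b)/3$ is an integer. For $p=3$, let $\cN_1$ consist of the numbers $k$ and $k+1$, where $k\in\bbN$ has no ternary digit $1$. When working with $\cN_b$, we write $k_-\le k<k_+$ for the consecutive elements of $\cN_b$ on either side of $k$.

\begin{Lem}\label{pade}
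If $p=2$, then $M_1=\bigcup_Q\big((0,Q)+M_0\big)$. If $p$ is odd, then
\begin{equation}\label{orders}
O_{3k+b}=[0,\,k+k_-]\cup[k_-+k_+,\,k+k_+]
\end{equation}
for $b=1$, and also for $b=2$ when $p>3$. The remaining sets are as follows.
\begin{itemize}
\item If $p>3$, then $O_{3k}=O_{3k-2}$.
\item If $p=3$, then $O_{3k+2}=O_{3k+1}$ and $O_{3k}=O_{3k-2}\cup\{k+k_0\}$, where $k_0$ is the even one of $k_-,k_+$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $p=2$. Since $y^Q\in U_1$, the monomials $y^Q(x^2y)^ax^{2b}$ with $0\le a<Q$ and $b\ge0$ are initial forms of elements of $U_1$. They are distinct, and their generating function is
$$\sum_Q\frac{t^Q-t^{4Q}}{(1-t^2)(1-t^3)}=\frac{t+t^2}{(1-t^2)(1-t^3)}.$$
This is the Hilbert series of $U_1$, because $U_2=U_0\oplus U_1$.

Now let $p$ be odd. We identify the part of $U_1$ of degree $3k+b$, preserving orders, with a space
$$W_k=\{A_0+A_1\zeta\mid A_0,A_1\in\F[\tau]\text{ of degree at most }k\},$$
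where $\zeta\in\F[[\tau]]$ is not a rational function.

If $p>3$, extend $\F$ and choose independent linear eigenvectors $\xi,\bar\xi$ of $\Sigma$, both congruent to $x$ modulo $y$. Then $U_1$ is spanned by the $\xi^a\bar\xi^{a'}$ with $a\not\equiv a'\pmod3$. Dividing by $\bar\xi^{3k+b}$ gives $W_k$, with $\tau=(\xi/\bar\xi)^3-1$ and $\zeta=(1+\tau)^{b/3}$. Multiplication by $\xi\bar\xi$ gives $O_{3k}=O_{3k-2}$.

If $p=3$, put $\ell=x-y$. Then $f=y(\ell^2-y^2)$ and $U_0=\F[\ell,f]$. The ring $\F[x,y]$ is free over $U_0$ on $1,y,y^2$, whose traces are $0,0,2\ell^2$. So $U_1=U_0\oplus U_0y$. Dividing by $\ell^{3k+1}$ gives $W_k$, with $\tau=f/\ell^3$ and $\zeta=y/\ell=\sum_Q\tau^Q$. Multiplication by $\ell$ gives $O_{3k+2}=O_{3k+1}$.

Let $E_k$ be the set of orders occurring in $W_k$, with $E_{-1}=\emptyset$. Then $|E_k|=2k+2$ and $E_{k}\supseteq E_{k-1}\cup(E_{k-1}+1)$. Call $k$ \emph{normal} if $E_{k-1}=[0,2k-1]$. If $a$ is normal, then $E_a=[0,2a]\cup\{a+a'\}$ for some $a'>a$. Counting elements gives
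$$E_k=[0,k+a]\cup[a+a',k+a']\qquad\text{for }a\le k<a',$$
so $a'$ is the next normal index. Thus \eqref{orders} follows once we show that the normal indices form $\cN_b$. Writing $\zeta=\sum\zeta_i\tau^i$, we see that $k$ is normal exactly when $\det(\zeta_{k+i-j})_{0\le i,j<k}\ne0$.

For $p>3$ we use the Jacobi--Trudi and hook-content formulae for a square \cite[I.3]{Macdonald}, which give
\begin{equation}\label{det}
\det\left(\binom{\gamma}{k+i-j}\right)_{0\le i,j<k}=\prod_{0\le i,j<k}\frac{\gamma+i-j}{k+i-j}.
\end{equation}
Modulo $Q$, the interval $[0,k-1]$ consists of complete systems of residues with an arc of length $\|k\|_Q$ added or removed. Hence the number of pairs with $j-i\equiv\gamma\pmod Q$ is $\max(0,\|k\|_Q-\|\gamma\|_Q)$ plus a quantity independent of $\gamma$. For $\gamma=b/3$, the $p$-adic valuation of \eqref{det} is therefore $\sum_Q\max(0,\|k\|_Q-\|b/3\|_Q)$. This vanishes exactly when $k\in\cN_b$.

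For $p=3$, recall that the normal indices are the partial sums of the degrees of the partial quotients of $\zeta$, taken as polynomials in $1/\tau$. The folding lemma \cite{PS} says that if $[0;b_1,\dots,b_n]$ has denominator $R$, then adding $(-1)^n/(bR^2)$ to it gives $[0;b_1,\dots,b_n,b,-b_n,\dots,-b_1]$. So adding $\tau^{3Q}$ to $\tau+\tau^3+\dots+\tau^Q$ extends the list of degrees by $Q$, followed by the reverse of the old list. Starting from the list $(1)$, the partial sums form $\cN_1$. In particular $k_+-k_-$ is odd.

Finally, for $p=3$ we have
$$O_{3k-2}\subset O_{3k}\subset O_{3k+1}=O_{3k-2}\cup\{k+k_-,k+k_+\}.$$
In degree $3k$, the quotient $U_1/\ell^2U_1$ is spanned by $f^k$. By \eqref{parity}, the one new element of $O_{3k}$ has the parity of $k$.
\end{proof}

The determinants \eqref{det} with $\gamma=1/3$ also occur in the enumeration of alternating sign matrices \cite{GX}. The $p$-adic valuations of those counts are studied in \cite{HP}. Lemma~\ref{pade} is also closely related to Han's results on the syzygies of $x^e,y^e,(x+y)^e$ \cite{Han}.

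\begin{Lem}\label{edge}
We have $(0,e)\in M_1$ if and only if $e$ is a power of $p$, or $p=3$ and $e=0$. If $p=3$, then $(1,e)\in M_1$ if and only if $(0,e)\in M_1$. If $p>3$, then $(1,e)\in M_1$ if and only if $e\in\{0,1,3\}$.
\end{Lem}

\begin{proof}
The first condition says that $y^e+x^e+(-x-y)^e=0$, which holds only in the stated cases. For odd $p$, passing to an eigenvector of $\iota$ shows that $(1,e)\in M_1$ if and only if $(2x+y)y^e\in U_1$. When $p=3$, the factor $2x+y$ is invariant. When $p>3$, the condition holds for $e=0,1,3$, and in general it reads
$$(-1)^{e+1}(x+y)^e(x-y)=x^{e+1}+2x^ey-2xy^e-y^{e+1}.$$
For $e\ge2$ this forces $e$ to be odd and $\binom ek=3$ in $\F$ for $0<k<e$. But $e\equiv3\pmod p$ gives $\binom e4=0$ in $\F$, so $e=3$.
\end{proof}

We can now span $\cI$. Put
$$\vartheta:=\ini(\theta)=x'^2y',\qquad\Xi:=\ini(\Gamma_2(y^q))=y^qx'^2+2x^qx'y'.$$
Then
\begin{equation}\label{exchange}
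y^qx'^3=\Phi x'^2+\vartheta x^q,\qquad x'\Xi=\Phi x'^2+3\vartheta x^q.
\end{equation}
Call the monomial $x^iy^ex'^m$ \emph{allowed} in the following cases:
\begin{itemize}
\item $m\le2$, $e<q$ and $(i,e)\in M_m$;
\item $m\ge3$, $p$ is odd and $e<q$;
\item $m\ge3$, $p=2$, $e\le q$, $i$ is even, and $e>0$ if $m$ is odd.
\end{itemize}
For $g\in S$ write $g^*:=g(x,y,x^q,y^q)$. This map is equivariant, does not lower orders, and has kernel $\Phi S$.

\begin{The}\label{span}
The algebra $\cI$ is spanned by the elements $\vartheta^j\Phi^l(x^2y)^kw$. Here $w$ is an allowed monomial or, if $p\ne3$, the form $\Xi$; and $k=0$ if $w$ has second degree at least $3$.
\end{The}

\begin{proof}
For $m\ge2$, consider the set of $h$ for which some $\Sigma$-invariant is congruent to $hx'^m$ modulo $y'$. This set is $U_2$, except that it is $yU_2$ when $p=2$ and $m$ is odd. To see this for odd $p$, sum the conjugates of $-hy_2'^{\,m-1}y_3'$. For $p=2$, use products of $\Gamma_2(h)$, $\Gamma_2(1)$ and $\Gamma_1(y)$. Conversely, for $p=2$, invariance of $g$ under $\iota$ gives $h\in U_2$ and
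\begin{equation}\label{two}
g|_{y=0}\in\F[x,\,y',\,x'^2+x'y'],
\end{equation}
so $y\mid h$ if $m$ is odd. It follows that the listed elements lie in $\cI$. It also follows that a bihomogeneous initial form of order less than $q$ is a scalar multiple of an allowed monomial.

Let $g$ be a $\Sigma$-invariant of bidegree $(n,m)$ with $g^*\ne0$, and put $e=\nu(g^*)$. We claim that \emph{some listed element with $l=0$ has bidegree $(n,m)$ and order $e$}.

The claim implies the theorem. Indeed, such an element is not killed by $*$. So subtracting a multiple of an invariant with this initial form raises $\nu(g^*)$ without lowering $\nu(g)$. After finitely many steps we reach a multiple of $\Phi$, and we finish by induction on $m$.

We prove the claim by induction on $n+m$. If $\nu(g)<q$, then $\ini(g)$ will do. So assume $e\ge\nu(g)\ge q$. Put $\mu=n+qm-3e$, which lies in $\Lambda$ because $g^*\in U_0$.

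If $m=0$, take $(x^2y)^ex^\mu$.

Let $m=1$. For $p=2$, take $(x^2y)^{e-q/2}x^\mu y^{q/2}x'$. For odd $p$, note that $n\ge2q$ and that $g\equiv\gamma x^ny'$ modulo $y$ for a scalar $\gamma$. Choose a form $h\in U_0$ congruent to $x^{n-q}$ modulo $y$. Then $g+\gamma h\Phi=fg_1$ for an invariant $g_1$. Thus $g^*=fg_1^*$, and induction applies.

Let $m=2$. If $\mu\ge2$, take $(x^2y)^{e-q+1}x^{\mu-2}y^{q-1}x'^2$. This covers $p=3$, because then $g^*$ is a trace and so is divisible by $(x-y)^2$. Otherwise $\mu=0$, and we take $(x^2y)^{e-q}\Xi$.

Let $m\ge3$, and write $g\equiv y^qhx'^m$ modulo $y'$. Suppose that some invariant $g_1$ is congruent to $hx'^{m-1}$. Then $g-\Phi g_1=\theta g_2$, so $g^*=f^qg_2^*$ and induction applies. If there is no such $g_1$, then $p=2$, $m$ is even and $y\nmid h$. In that case $g|_{y=0}$ is divisible by $y'$, and hence by $y'^2$, by \eqref{two}. So $\ini(g)$ is a multiple of the allowed monomial $x^{n-q}y^qx'^m$, and $e=q$.
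\end{proof}

\section{Generators and minimality}

Let $\cV$ be the set of vectors $v=(l,i,e,m)\in\bbN^4$ satisfying the following conditions:
\begin{itemize}
\item $l<\kappa$, $m\le2$ and $(i,e,m)\ne(0,0,0)$;
\item $j:=\big(l(q-1)+i+e-m\big)/3$ is an integer, necessarily non-negative;
\item either $e<q$ and $(i,e)\in M_m$, or $p\ne3$ and $(i,e,m)=(0,q,2)$.
\end{itemize}
The triple $(i,e,m)$ determines $l$, and we often name $v$ by its triple. We have $l=0$ exactly when $i+e\equiv m\pmod3$. When $\kappa=1$, only these triples occur.

For $v\in\cV$, choose a form $h\in U_m$ with $\ini(h)=x^iy^e$ and $h\iota=(-1)^eh$. This is possible by \eqref{parity}, and any choice will do. For $m=2$ one can take $(x+y/2)^iy^e$ if $p$ is odd, and $(x^2+xy)^{i/2}y^e$ if $p=2$. Put $g=\Gamma_m(h)\in S^{(e)}$, and define $H_v$ as follows.
\begin{itemize}
\item If $m=0$, let $H_v=\rho_e(g)$.
\item If $m=2$, use the formulae for $\Gamma_2(h)$ and $\rho_e(g)$, but substitute $(r_k^q-r_k)y_k^q$ for $y_k'$.
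\item If $m=1$, $e=0$ and $p>3$, make the same substitution in the expression $g=\frac13\sum_k(h_{k-1}-h_{k+1})y_k'$.
\item In the other cases with $m=1$, let
$$H_v=\rho_e(g)-R\,\rho_e(g^*),\qquad R=\begin{cases}a_1/(3a_0)&\text{if }p\ne3,\\ a_2/(2a_1)&\text{if }p=3.\end{cases}$$
\end{itemize}
We check below that $N^jH_v$ is a $B$-invariant polynomial. Define
$$F_v:=\tr_B^G(N^jH_v).$$
Its degree is
\begin{equation}\label{degree}
q(j+m)+i-e=\tfrac13\big(q(q-1)l+(q+3)i+(q-3)e+2qm\big).
\end{equation}

In what follows, a \emph{sum} means a sum of two or more elements of $\cV$. Call $v\in\cV$ \emph{primitive} if it is not a sum. Call it \emph{essential} if neither $v$ nor
$$v^+:=v+(-1,0,q,1)$$
is a sum. Let $\cQ=\{1,p,\dots,q/p\}$, let $\cQ_1=\{Q\in\cQ\mid Q\equiv1\pmod3\}$, and let $q_1=\max\cQ_1$. Unlabelled congruences between integers are modulo $3$.

\begin{The}\label{main}
For every $q$, the ring $\F[V]^{SL_2(\F_q)}$ is generated by $D$, $\delta$ and the finitely many $F_v$ with $v$ primitive. For $q\ge5$, the invariants $D$, $\delta$ and $F_v$ with $v$ essential form a minimal generating set.

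For $q\geq 5$, the essential vectors are those elements of $\cV$ whose triples appear in the following list.
\begin{enumerate}
\item $(2,1,0)$ and $(i,0,0)$, where $i\in\{2,3\}$ if $p>3$, $i\in\{1,3\}$ if $p=3$, and $i\in\{2,6\}$ if $p=2$.
\item $(0,e,2)$, where $e\notin\cQ_1+\cQ$, and either $e\equiv2$ or $e>q_1$.
\item For odd $p$:
 \begin{itemize}
 \item $(1,0,1)$;
 \item $(2k+1-k_+,\,k+k_+,\,1)$, where $k\in\cN_1$ and $3k+1<q$.
 \end{itemize}
\item For $p>3$:
 \begin{itemize}
 \item $(2k+2-k_+,\,k+k_+,\,1)$, where $k\in\cN_2$, $3k+2<q$ and $k+k_+\notin O_{3k-2}$;
 \item $(1,e,2)$, where $e\equiv1$ and $e\notin\cQ_1+\{0,3\}$;
 \item $(1,e,2)$, where $e\not\equiv1$ and $e>\max(3,q_1+1)$.
 \end{itemize}
\item For $p=3$:
 \begin{itemize}
 \item $(0,0,1)$;
 \item $(2k-k_+,\,k+k_+,\,1)$, where $k\in\cN_1$ is odd and $3k<q$;
 \item $(1,e,2)$, where $e\equiv1$, $e>1$ and $e-1\notin\cQ$.
 \end{itemize}
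\item For $p=2$:
 \begin{itemize}
 \item $(2,0,2)$;
 \item $(0,Q,1)$, where $Q\in\cQ$;
 \item $(2,Q,1)$, where $Q\in\cQ\setminus\cQ_1$ and $Q>2$.
 \end{itemize}
\end{enumerate}
\end{The}

The proof occupies the rest of this section. We compute the top components of the $F_v$, verify the list, and then prove generation and minimality.

\medskip
\noindent\textbf{The top components}

First we show that $H_v\in\F[V]^P$. This is clear for $m=0$. Where we made a substitution, the expression for $g$ transforms by $\sgn^e$ even if the $y_k'$ are treated as independent. The polynomial $(r_k^q-r_k)y_k^q$ is $P$-invariant, is divisible by $y_k^q$, and has degree at most $q$ in each root. Since $e\le q$, the argument given for $\rho_e$ shows that $H_v\in\F[V]^P$.

In the remaining case,
$$\rho_e(g)\sigma_t=\rho_e(g)+t^q\rho_e(g^*),\qquad R\sigma_t=R+t,$$
so $H_v$ is $P$-invariant. Here $\rho_e(g^*)=a_0^d\,g^*/f^e$ with $\deg(g^*/f^e)=d-e$. If $p\ne3$, then $e>0$, so $a_0$ divides $\rho_e(g^*)$. If $p=3$, then $g^*=h_1x^q-h_2y^q$ vanishes on the line $x=y$, which $\Sigma$ fixes pointwise. Since $x-y$ becomes $-a_1/a_0$, it follows that $a_1$ divides $\rho_e(g^*)$. So $H_v$ is a polynomial.

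In every case $\tp(H_v)=\rho_e(g)$, and the weights of $H_v$ have the form $qm-i-e-2s(q-1)$ with $0\le s\le m$. The weights of $N$ are $3q-2s(q-1)$ with $0\le s\le3$. So Lemma~\ref{transfer} applies to $N^jH_v$, with level
\begin{equation}\label{level}
n=ql+i+e=3j+l+m.
\end{equation}
It gives $\tp(F_v)=\rho_{e+qj+ql}(\theta^j\Phi^lg)$. The image of this polynomial in $\cA$ is the \emph{symbol}
$$[v]:=\begin{cases}\vartheta^j\Phi^lx^iy^ex'^m&\text{if }e<q,\\ \vartheta^j\Phi^l\,\Xi&\text{if }e=q.\end{cases}$$
The same argument applies to $\delta$. We give it the vector $(\kappa,0,0,0)$, and its symbol is $\vartheta^c\Phi^\kappa$.

\medskip
\noindent\textbf{The primitive and essential vectors}

For $m=0$, the description of $M_0$ shows that the primitive vectors are those in (1). The vector $(2,1,0)$ has $l=0$, as does $(3,0,0)$ for odd $p$ and $(6,0,0)$ for $p=2$. The third vector in (1), which we denote by $(a,0,0)$, occurs only when $\kappa=3$ and has $l=1$.

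Let $m=1$ with $p$ odd, and put $d=i+e$. Then $v$ is primitive exactly when $e\notin O_{d-3}\cup(O_{d-3}+1)$ and, if $l>0$, also $e\notin O_{d-a}$. By Lemma~\ref{pade}, this leaves the vectors with $m=1$ in (3)--(5), together with $(2,0,1)$ for $p>3$. In writing the list we have replaced the condition $e<q$ by $d<q$. To justify this, note that $e=k+k_+$ is the largest element of $O_d$, and that $q\in O_d$ whenever $d-q\in\Lambda$. The only other possibility with $d\ge q$ is $d=q+1$ and $p>3$, which the congruence conditions on $d$ exclude.

Let $m=1$ and $p=2$. Subtracting $(2,1,0)$ reduces us to $e=Q$. The vector $(0,Q,1)$ has $l=0$ if $Q\equiv1$, and $(2,Q,1)$ has $l=0$ if $Q\equiv2$. It can be subtracted whenever $i$ is larger. Also $(2,2,1)=(2,1,0)+(0,1,1)$. The vectors that remain are those in (6), and they are primitive by Lemma~\ref{edge}.

Let $m=2$. Subtracting $(2,1,0)$, $(3,0,0)$, $(1,0,1)$ or $(2,0,2)$, as appropriate, shows that a primitive vector has $i\le1$. The one exception is $(2,0,2)$ for $p=2$. If $p=3$ and $i=1$, then moreover $l=0$, since otherwise we can subtract $(1,0,0)$. Any decomposition of one of the remaining vectors has two summands with $m=1$. By Lemma~\ref{edge}, the sums among them are:
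\begin{itemize}
\item $(0,e,2)$ with $e\in\cQ_1+\cQ$, or with $e=1$ and $p=3$;
\item for $p=3$, $(1,e,2)$ with $e-1\in\cQ\cup\{0\}$;
\item for $p>3$, $(1,e,2)$ with $e\in\cQ+\{0,3\}$ or $e\in\cQ_1+1$.
\end{itemize}
This determines the primitive vectors for every $q$.

Now assume $q\ge5$. By inspection, every primitive vector satisfies
\begin{equation}\label{bounds}
i+m\le q-2,\qquad\text{and}\qquad i\le e\ \text{ if }m>0\text{ and }e>0.
\end{equation}
Define the additive function $\mu(v):=qm+i-2e$. Applying $*$ to $\Gamma_m(h)$ shows that $\mu(v)\in\Lambda$ for all $v\in\cV$.

Suppose that $v$ is primitive and $v^+$ is a sum. Then $l\ge1$ and $\mu(v)=\mu(v^+)+q\ge q$. For $m\le1$ this leaves only $(0,0,1)$ with $p=3$, and $(2,0,1)$ with $p>3$. In the first case $v^+$ is not a sum, by Lemma~\ref{edge}. In the second it is the sum of $(2,0,0)$ and $(0,q,2)$.

For $m=2$, the summands of $v^+$ have $l\le1$ and $m\ge1$. Those with $m=1$ are therefore among $(0,Q,1)$ with $Q\in\cQ_1$ and, if $i=1$, the vectors $(1,0,1)$ and $(1,3,1)$. Given $l\ge1$, it follows that $v^+$ is a sum exactly in these cases:
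\begin{itemize}
\item $i=0$, $p\ne3$ and $e\le q_1$;
\item $i=0$, $p=3$ and $e=0$;
\item $i=1$, $p>3$, and $e\le3$ or $e<q_1$.
\end{itemize}
In each case one summand can be taken to be $(0,q_1,1)$ or $(1,3,1)$, and no decomposition reaches a larger $e$. Removing these vectors gives the list in the theorem.

\medskip
\noindent\textbf{Generation}

It suffices to show that the symbols generate $\cA$. For then, by Theorem~\ref{model}, the top components of our invariants generate $\cT$. Given a homogeneous invariant, Lemma~\ref{top} lets us cancel its top component with a polynomial in our invariants, and we conclude by induction on the level.

Take a spanning element $\vartheta^j\Phi^l(x^2y)^kw$ of $\cA$ from Theorem~\ref{span}, and let $m$ be the second degree of $w$. If $m\le2$, the element is a product of a power of $\vartheta^c\Phi^\kappa$, a power of $[2,1,0]$, and at most one further symbol $[v]$.

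Let $m\ge3$. In most cases $w$ is an allowed monomial multiplied by $yx'$, by $xx'$ (for odd $p$), or by $x^2x'^2$ (for $p=2$). The element is then decomposable in $\cA$. The exceptions have the form $w=y^ex'^m$, where $e=0$ if $p$ is odd, and where $e\le1$ and $m$ is even if $p=2$. For these $l\ge1$, and \eqref{exchange} gives
$$\Phi w=(yx')^{e+1}\cdot y^{q-1}x'^{m-e}-\vartheta\cdot x^qy^ex'^{m-2}.$$
The first term contributes a decomposable element. The second contributes a spanning element of a kind already treated. Hence the $[v]$ with $v\in\cV$, together with the symbol of $\delta$, generate $\cA$.

If $v$ is a sum, then $[v]$ is the product of the symbols of the summands. This is clear for $e<q$. For $e=q$, Lemma~\ref{edge} forces $p=2$, and then $\Xi=(y^{q/2}x')^2$. The first assertion of the theorem follows.

Now let $q\ge5$, and let $v$ be primitive but not essential. We show that $[v]$ is decomposable. If $m=1$, the identity $2x'\Phi=3y^qx'^2-\Xi$ gives
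$$2\,[2,0,1]=3\,[2,1,0]\,[0,q-1,2]-[2,0,0]\,[0,q,2].$$
If $m=2$, then by \eqref{exchange} the product of the symbols of the summands of $v^+$ is $[v]+[v_0]$ or $[v]+3[v_0]$, where $v_0=(l-1,i+q,e,0)$. We have $v_0\in\cV$, since $i+q-2e=\mu(v^+)\in\Lambda$. By \eqref{bounds}, $v_0$ is not primitive. So $[v]$ is decomposable, and the essential vectors suffice.

\medskip
\noindent\textbf{Minimality}

Let $q\ge5$, and suppose that a homogeneous relation among the generators has a non-zero linear part. By \eqref{degree}, no product of two or more generators has the degree of $D$. So the linear part involves a generator other than $D$. Let $v=(l,i,e,m)$ be its vector and $n$ its level.

Reduce the relation modulo $D$. The ring $\F[V]/(D)$ is graded by weight and contains $\cA$. To a monomial in the remaining generators we attach the sum of their vectors and the product of their symbols. By Lemma~\ref{transfer}, the monomials whose level has the parity of $n$ satisfy a relation by themselves. Let $n+2s$ be the highest level in this relation, so that $s\ge0$. The symbols of the monomials of this level then satisfy a non-trivial linear relation, which involves $[v]$ if $s=0$. We show that this is impossible.

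Let $v'=(l',i',e',m')$ be the vector of one of these monomials, and let $j'$ be the corresponding value of $j$. Put $\alpha=l-l'$ and $\beta=j'-j-s$. Equations \eqref{degree} and \eqref{level} give
$$v'=\big(l-\alpha,\ \ i+s+q\beta,\ \ e+s+q(\alpha-\beta),\ \ m-s+\alpha-3\beta\big).$$
Hence
\begin{equation}\label{mu}
0\le\mu(v')=q(m-s-\alpha)+(i-2e-s).
\end{equation}
Since $i<q$, we obtain
\begin{equation}\label{alpha}
\alpha\le m-s,\quad\text{with strict inequality unless }i\ge2e+s.
\end{equation}
It follows that $0\le m'+2i'\le2(m+i)+(2q-3)\beta$. So $\beta\ge0$, by \eqref{bounds}. The symbol of the monomial is divisible by $\Phi$ exactly $l'$ times. Therefore symbols with distinct values of $l'$ are linearly independent.

\emph{The case $s=0$.} If $l'=l$, then $m'\ge0$ forces $\beta=0$. Then $v'=v$, and the monomial is our generator itself.

We claim that $e'<q$ whenever $l'\ne l$. If $e=q$, this holds because \eqref{mu} gives $\alpha<0$. Suppose that $e<q\le e'$, so that $\alpha>\beta\ge0$. If $\alpha=1$, then $v'=v^+$. This is impossible, since $v^+$ is neither a sum nor an element of $\cV$. If $\alpha\ge2$, then \eqref{alpha} and \eqref{bounds} give $m=l=2$ and $e=0$, and there is no such essential vector. This proves the claim.

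Thus each $l'\ne l$ determines $\beta$, and with it $v'$ and the symbol $\vartheta^{j'}\Phi^{l'}x^{i'}y^{e'}x'^{m'}$. So $[v]$ is not in the span of the other symbols.

\emph{The case $s\ge1$.} We have $0\le m'\le2(m-s)-3\beta$, so $\beta=0$ and $s\le m$. It suffices to show that there is at most one monomial for each $l'$.

Suppose first that $i\ge2e+s$. Then $v$ is $(1,0,1)$, or $p=2$ and $v$ is $(2,0,2)$. Both have $l=e=0$, which forces $\alpha=0$. The only possible monomials are $F_{(2,1,0)}$ and $F_{(2,1,0)}^2$ respectively.

Otherwise \eqref{alpha} is strict. Then $m=2$, $s=1$, $i\le1$, and
$$v'=(l,\,i+1,\,e+1,\,1)\qquad\text{or}\qquad v'=(l+1,\,i+1,\,e+1-q,\,0).$$
If $p=2$, there is no such monomial, because $i'=1$ is odd. Let $p$ be odd, and recall that $l=0$ if $p=3$ and $i=1$. Apart from $\delta$, the monomial then has at most one factor with $m=0$. So the second vector determines the monomial.

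For the first vector, $\delta$ cannot occur because $l<\kappa$. The monomial is either a single generator or a product of two, with $m=0$ and $m=1$. These alternatives exclude each other, since essential vectors are primitive. If $p=3$, the factor with $m=0$ is $(1,0,0)$ when $i=0$, and $(2,1,0)$ when $i=1$. If $p>3$, it is $(2,0,0)$ or $(2,1,0)$. These cannot both occur, since by Lemma~\ref{edge} both $e+1$ and $e$ would be powers of $p$. So again there is at most one monomial.

This completes the proof of Theorem~\ref{main}. \qed

\section{Concluding Remarks}

For completeness we record the three smallest fields, where a few more generators can be removed.

\begin{Cor}\label{small}
The degrees in a minimal generating set are $1,2,2,3,4$ for $q=2$; they are $2,4,4,4,4,6,6,6$ for $q=3$; and they are $2,3,4,5,10$ for $q=4$.
\end{Cor}

\begin{proof}
For $q=4$, the primitive vectors are $(0,1,1)$, $(2,1,0)$, $(2,0,2)$ and $(6,0,0)$. Multiplying the first identity in \eqref{exchange} by $\vartheta x^2$ shows that $[6,0,0]$ is decomposable.

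For $q=2$, we have $G\cong\mathfrak S_3$. The module $V^*$ is the direct sum of $\langle x,y\rangle$ and a module with basis $u_1,u_2$, where each transposition interchanges $u_1$ and $u_2$. The invariants of the subgroup of order $3$ are free over $\F[u_1,u_2,x^2+xy+y^2,f]$ on $1$ and $T=x^3+x^2y+y^3$. Since $T\iota=T+f$, the $G$-invariants are generated by
$$u_1+u_2,\quad u_1u_2,\quad x^2+xy+y^2,\quad f,\quad (u_1+u_2)T+u_1f.$$

In both cases $G$ acts faithfully and contains no pseudoreflections. By Serre's theorem \cite[\S7.2]{Benson} the ring is not polynomial, so five generators are needed.

For $q=3$, the primitive vectors are $(0,1,1)$, $(1,0,1)$, $(2,1,0)$, $(1,0,0)$, $(3,0,0)$, $(0,0,1)$ and $(0,0,2)$. By \eqref{exchange}, $[0,0,2]=[0,1,1]^3-[3,0,0]$. The other six symbols and that of $\delta$ are
$$yx',\quad xx',\quad\vartheta x^2y,\quad\vartheta\Phi x,\quad\vartheta x^3,\quad\vartheta\Phi^2x',\quad\vartheta^2\Phi^3.$$
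They come from invariants of degrees $2,4,4,4,6,6,6$. The monomials in them of degree at most $6$ are linearly independent, which proves minimality.
\end{proof}

\begin{Cor}\label{noether}
For $q\ge9$, the Noether number of $\F[V]^{SL_2(\F_q)}$ is
$$\begin{array}{c|cc}
 & q\equiv1\pmod 3 & q\not\equiv1\pmod 3\\ \hline
p>3 & (q^2-q+12)/3 & q^2-q+4\\
p\le3 & (q^2-q+6)/3 & q^2-q+2.
\end{array}$$
For $q=2,3,4,5,7,8$ it is $4,6,10,22,16,56$ respectively.
\end{Cor}

\begin{proof}
The small values are read off from Corollary~\ref{small}, Theorem~\ref{main} and \eqref{degree}. Let $q\ge9$, and let $v$ be essential with $\deg F_v>\deg\delta=qc$. Put $\omega=(q+3)i+(q-3)e+2qm$. Every vector in the list has $\omega\le2q(q-1)$. So $l=\kappa-1$ and $\omega>q(q-1)$. In particular $i+e-m\equiv q-1$.

If $m=0$ or $e=0$, then $\omega\le6(q+3)\le q(q-1)$. If $m=1$ and $e>0$, then $i\le e$ and $i+e\le q-3$, so again $\omega\le q(q-1)$. Hence $m=2$. By \eqref{degree}, $v$ is either $(0,q-2,2)$, of degree $qc+2$, or $(1,q-3,2)$, of degree $qc+4$. For $q\ge9$ the first of these is always essential, and the second is essential exactly when $p>3$.
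\end{proof}

Thus the upper bound of Hobson and Shank is attained for every prime $p>7$. The values for $q=5$ and $q=7$ agree with their computer calculations.

\begin{Cor}
If $q=p>3$, a minimal generating set has $p+1$ elements when $p\equiv1\pmod3$, and $(8p-4)/3$ elements when $p\equiv2\pmod3$. Consequently the generating set of \cite[Theorem~3.1]{HS3} is minimal.

If $q=p^s$ with $p\equiv1\pmod3$, a minimal generating set has
$$\frac{2(q-1)}3+\frac12\left(\Big(\frac{2p+1}3\Big)^s-1\right)-\frac{s(s+5)}2+5$$
elements.
\end{Cor}

\begin{proof}
Let $p\equiv1$. By induction on the number of digits, $k\in\cN_1$ if and only if every digit in the balanced base $p$ expansion of $k$ has absolute value at most $(p-1)/3$. So the second family in (3) has $\frac12\big(((2p+1)/3)^s-1\big)$ members. There are $(q-1)/3-s(s+1)/2$ essential vectors $(0,e,2)$, and $(q-1)/3-2s$ essential vectors $(1,e,2)$. The other five generators are $D$, $\delta$ and those indexed by $(2,1,0)$, $(3,0,0)$ and $(1,0,1)$. For $s=1$ the total is $p+1$.

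Let $q=p\equiv2$. Besides these five generators we have the one indexed by $(2,0,0)$. The families indexed by $\cN_1$ and $\cN_2$ have $(p+1)/3$ and $(p-2)/3$ members. The remaining vectors are $(0,e,2)$ for $3\le e\le p$ and $(1,e,2)$ for $5\le e<p$. The total is $(8p-4)/3$.

In both cases the generating set listed in \cite{HS3} has the same number of elements.
\end{proof}

For example, the ring for $q=49$ has $42$ minimal generators, whereas replacing $p$ by $q$ in the count for primes would predict $50$.

\begin{thebibliography}{99}

\bibitem{Benson} D.~J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge Univ. Press, 1993.

\bibitem{Dickson} L.~E. Dickson, \emph{On invariants and the theory of numbers}, The Madison Colloquium, Amer. Math. Soc., 1914.

\bibitem{GX} I.~Gessel and G.~Xin, \emph{The generating function of ternary trees and continued fractions}, arXiv:math/0505217.

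\bibitem{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D. thesis, Brandeis University, 1991.

\bibitem{HP} C.~Heuberger and H.~Prodinger, \emph{A precise description of the $p$-adic valuation of the number of alternating sign matrices}, arXiv:0908.0149.

\bibitem{HS2} A.~Hobson and R.~J. Shank, \emph{The invariants of the second symmetric power representation of $SL_2(\F_q)$}, arXiv:1002.4318.

\bibitem{HS3} A.~Hobson and R.~J. Shank, \emph{The invariants of the third symmetric power representation of $SL_2(\F_p)$}, arXiv:1006.0116.

\bibitem{HK} I.~Hughes and G.~Kemper, \emph{Symmetric powers of modular representations for groups with a Sylow subgroup of prime order}, J. Algebra \textbf{241} (2001), 759--788.

\bibitem{LN} Z.~Lin and D.~K. Nakano, \emph{Complexity for modules over finite Chevalley groups and classical Lie algebras}, Invent. Math. \textbf{138} (1999), 85--101.

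\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{PS} A.~J. van der Poorten and J.~Shallit, \emph{Folded continued fractions}, J. Number Theory \textbf{40} (1992), 237--250.

\bibitem{RS} L.~Robbiano and M.~Sweedler, \emph{Subalgebra bases}, Lecture Notes in Math. 1430, Springer, 1990, 61--87.

\bibitem{Shank} R.~J. Shank, \emph{S.A.G.B.I. bases for rings of formal modular seminvariants}, Comment. Math. Helv. \textbf{73} (1998), 548--565.

\end{thebibliography}

\end{document}
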